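\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Persistence of linear quotients for powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)$ be the edge ideal of a finite simple graph $G$. Erey, Faridi, H\`a, Hibi, Kara and Morey conjectured that once $I(G)^q$ has linear quotients, so does every higher power. They reached this conclusion for $q=2$ when $I(G)^2,\ldots,I(G)^7$ have linear quotients in certain compatible orders. We prove that, for every $q$, the conclusion holds as soon as $I(G)^q,\ldots,I(G)^{4q-3}$ have linear quotients, with no condition on the orders. For $q=2$ it is thus enough to test the powers up to the fifth. We also show that the hypothesis of the conjecture alone implies that $\mm^{2q-2}I(G)^s$ has linear quotients for all $s\ge1$, where $\mm$ is the graded maximal ideal.
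\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V$ and at least one edge. We regard the vertices as the variables of a polynomial ring $S=K[V]$ over a field $K$, with graded maximal ideal $\mm$. The \emph{edge ideal} $I(G)$ is generated by the products $xy$ of adjacent vertices. A monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $u_1,\ldots,u_r$ so that each colon ideal $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. For an ideal generated in one degree, this implies that the resolution is linear.

By Fr\"oberg's theorem \cite{F}, $I(G)$ has a linear resolution exactly when the complement of $G$ is chordal. In that case all powers of $I(G)$ have linear resolutions \cite{HHZ}, and even linear quotients \cite[Chapter 10]{HH}. If some power has a linear resolution, then $G$ is \emph{gapfree}, that is, any two disjoint edges are joined by a third edge \cite[Proposition 1.8]{NP}. Nevo and Peeva \cite{NP} conjectured that, conversely, all large powers have linear resolutions when $G$ is gapfree. This was recently proved by Dupont Garc\'ia \cite{DG} and by H\`a \cite{Ha}. In fact, for gapfree $G$, the ideal $I(G)^q$ has a linear resolution if and only if $q\ge\reg I(G)-1$ \cite[Theorem 1]{DG}. So linear resolutions pass from each power to the next. The analogue for linear quotients is a conjecture of Erey, Faridi, H\`a, Hibi, Kara and Morey.

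\begin{Conjecture}[{\cite[Conjecture 1.2]{EFHHKM}}]\label{conj}
Let $q\ge1$. Linear quotients for $I(G)^q$ imply linear quotients for every $I(G)^s$ with $s\ge q$.
\end{Conjecture}

The case $q=1$ follows from the results above. All powers from the square on are known to have linear quotients for anticycles of length at least five \cite{BDMS}, for the families constructed in \cite{EFHHKM}, and for gapfree graphs with matching number three \cite{EHHKM}.

For arbitrary graphs there are two reductions of Conjecture \ref{conj} to finitely many powers. The first is \cite[Theorem 6.4]{EFHHKM}, which treats $q=2$. There, an order on the generators of $I(G)^2$ and an admissible order on the edges are used to build \emph{compatible} orders on all higher powers. If these give linear quotients for $I(G)^2,\ldots,I(G)^7$, then they do so for all later powers. The second is due to Chau \cite{Chau}, who proved that, for gapfree $G$, the powers have linear quotients from an explicit exponent on. That exponent depends on $G$, and so does the range left to be checked.

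Our main result gives a range that depends only on $q$. It applies to every $q$, and it asks for no relation between the orders used for different powers.

\begin{Theorem}\label{thmA}
Let $q\ge1$. If $I(G)^q,I(G)^{q+1},\ldots,I(G)^{4q-3}$ have linear quotients, then $I(G)^s$ has linear quotients for all $s\ge q$.
\end{Theorem}

In particular, if $I(G)^2,\ldots,I(G)^5$ have linear quotients in any orders, then all higher powers have linear quotients. Our second result assumes only the hypothesis of Conjecture \ref{conj}. It gives the conclusion up to a power of $\mm$ that depends on neither $G$ nor $s$.

\begin{Theorem}\label{thmB}
If $I(G)^q$ has linear quotients for some $q\ge1$, then $\mm^{2q-2}I(G)^s$ has linear quotients for all $s\ge1$.
\end{Theorem}

We do not settle Conjecture \ref{conj}. By Theorem \ref{thmA}, it is equivalent to its restriction to the exponents $q<s\le4q-3$.

The paper is organized as follows. Section \ref{sec.cones} restates linear quotients in terms of partitions of a set of monomials, so that an ideal can be treated one piece at a time. Section \ref{sec.colon} builds on Banerjee's analysis \cite{B} of the colon ideals $I(G)^{k+1}:u$, and identifies pieces that need no hypothesis beyond gapfreeness (Proposition \ref{p.complete}). Section \ref{sec.saturated} contains the main technical step, Proposition \ref{p.layer}. It concerns the monomials whose matching number grows by $m$ upon multiplication by a clique with $m$ vertices. In Section \ref{sec.remove} we use it to divide out cliques and thereby pass to a lower power (Proposition \ref{p.reduce}). Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec.main}.

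\section{Linear quotients and partitions into cones}\label{sec.cones}

We identify a monomial ideal with the set of its monomials. For a monomial $Y$ and a set $Z\subseteq V$, the \emph{cone} with \emph{apex} $Y$ is
\[
[Y,Z]=\{Yc : c \text{ is a monomial in the variables of } Z\}.
\]
Comparing exponents shows that
\begin{equation}\label{e.meet}
[Y,Z]\cap[Y',Z'] \text{ is either empty or equal to } [\lcm(Y,Y'),Z\cap Z'].
\end{equation}

\begin{Definition}[{\bf $d$-linear sets}]
An \emph{ordered partition} of a set of monomials is a partition into finitely many, possibly empty, parts $\Pc_1,\ldots,\Pc_r$ with the following property: if $f\in\Pc_i$ divides $f'\in\Pc_h$, then $h\le i$. A set is \emph{$d$-linear} if it has an ordered partition whose nonempty parts are cones with apexes of degree at most $d$.
\end{Definition}

Ordered partitions restrict to subsets, and they pull back along maps that preserve divisibility. If every part of an ordered partition is $d$-linear, then so is the whole set. We use these facts without further mention.

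Given distinct vertices $z_1,\ldots,z_r\in Z$, the cones
\[
[Yz_i,\,Z\setminus\{z_1,\ldots,z_{i-1}\}]\quad(i=1,\ldots,r),\qquad [Y,\,Z\setminus\{z_1,\ldots,z_r\}]
\]
form an ordered partition of $[Y,Z]$. We say that it is obtained by \emph{branching} on $z_1,\ldots,z_r$. We call the $i$th cone the \emph{part of $z_i$}, and the last cone the \emph{remainder}. The same words apply to the restriction of this partition to a subset of $[Y,Z]$. When no order on the $z_i$ is specified, any order may be used.

The next lemma is the familiar description of linear quotients by a filtration (cf.\ \cite{HT}).

\begin{Lemma}\label{l.lq}
Let $J$ be a monomial ideal.
\begin{enumerate}
\item If $J$ is generated in degree $d$ and has linear quotients, then $J$ is $d$-linear.
\item If $J$ is $d$-linear, then $J\cap\mm^d$ has linear quotients.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u_1,\ldots,u_r$ be a linear quotients order, and let $Z_i$ be the set of variables outside $(u_1,\ldots,u_{i-1}):u_i$. Then $(u_1,\ldots,u_i)\setminus(u_1,\ldots,u_{i-1})=[u_i,Z_i]$.

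(2) Whenever a part $[Y,Z]$ has $\deg Y<d$, branch on all of $Z$ and discard the remainder $\{Y\}$. Repeating this gives an ordered partition of $J\cap\mm^d$ into cones $[u_i,Z_i]$ with $\deg u_i=d$. The union of the first $i$ cones is closed under taking multiples, so it equals $(u_1,\ldots,u_i)$. Hence $(u_1,\ldots,u_{i-1}):u_i$ is generated by $V\setminus Z_i$.
\end{proof}

\section{Colon ideals and products of cliques}\label{sec.colon}

From now on $G$ is gapfree, $I=I(G)$, and $N(v)$ is the set of neighbors of $v$. The words \emph{adjacent}, \emph{neighbor} and \emph{independent} refer to $G$ unless another graph is named. Gapfreeness is used in the following form, which also covers edges that meet:
\begin{equation}\label{e.gf}
\text{if $ab$ is an edge, then every edge has an endpoint adjacent to $a$ or to $b$.}
\end{equation}
Equivalently, $V\setminus(N(a)\cup N(b))$ is independent.

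For a monomial $f$, let $G^f$ be the graph with $\deg_v(f)$ copies of each vertex $v$, two copies being adjacent when their originals are (cf.\ \cite{MMV}). We denote a copy by the same letter as its original. Let $\nu(f)$ be the matching number of $G^f$. Then $f\in I^k$ if and only if $\nu(f)\ge k$. We call $f$ \emph{perfect} if $G^f$ has a perfect matching, that is, if $f$ is a product of edges. We often use Berge's theorem \cite{Berge} that a matching which is not maximum has an augmenting path.

Let $\alpha(f)$ be the largest degree of a divisor of $f$ with independent support, and put $\tau(f)=\deg f-\alpha(f)$. Then
\[
\tau(f)\ge\nu(f)\quad\text{and}\quad\tau(ff')\ge\tau(f)+\tau(f').
\]

\begin{Definition}
Let $u$ be perfect of degree $2k$. Define a graph $H=H_u$ on $V$, with loops allowed, by declaring $ab$ to be an edge when $uab$ is perfect. Write $N_H(v)$ for the set of $H$-neighbors of $v$; it contains $v$ if $v$ has a loop. A set is \emph{$H$-independent} if it contains no edge of $H$, loops included. Let $\Gamma$ be the complement of $H$ on the set of vertices without a loop. A \emph{hole} is a set of at least four vertices that induces a cycle in $\Gamma$.
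\end{Definition}

Every edge of $G$ is an edge of $H$. By Berge's theorem,
\begin{equation}\label{e.colon}
\nu(uc)>k \iff c \text{ is divisible by an edge of } H .
\end{equation}
Thus the edges of $H$ generate $I^{k+1}:u$.

Fix a perfect matching $M$ of $G^u$. By a \emph{path from $a$ to $b$} we mean an $M$-augmenting path in $G^{uab}$ joining the two new copies. Such a path exists exactly when $ab$ is an edge of $H$. Its interior, which may be empty, is a union of edges of $M$. These paths correspond to the even-connections of \cite{B}. We note that
\begin{equation}\label{e.splice}
\begin{gathered}
\text{if a path from $a$ to $b$ and a path from $a'$ to $b'$ share an interior vertex,}\\
\text{then $a$ is $H$-adjacent to $a'$ or to $b'$.}
\end{gathered}
\end{equation}
Indeed, follow the first path until it reaches the interior of the second. It arrives along an edge outside $M$, so we can continue along the second path, starting with an edge of $M$.

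The next lemma and the first assertion of Lemma \ref{l.hole} are due to Banerjee \cite[Section 6]{B}; related arguments appear in \cite{BBH}. We include proofs for completeness.

\begin{Lemma}\label{l.gfH}
If $ab$ is an edge of $H$, possibly a loop, then $V\setminus(N_H(a)\cup N_H(b))$ is $H$-independent.
\end{Lemma}

\begin{proof}
Take paths $a,a_1,\ldots,b$ and $a',a_1',\ldots,b'$. We must find a path from $a$ or $b$ to $a'$ or $b'$. By \eqref{e.splice} we may assume that the interiors are disjoint. Deleting the first edges $aa_1$ and $a'a_1'$ cuts each path into two pieces. By \eqref{e.gf}, an edge joins $\{a,a_1\}$ to $\{a',a_1'\}$. This edge connects a piece of the first path to a piece of the second, and the result is the required path.
\end{proof}

For a hole $Q$, let $C(Q)$ be the set of vertices that have no neighbor in $Q$.

\begin{Lemma}[{\bf Holes}]\label{l.hole}
Let $Q$ be a hole. Then $|Q|\ge5$, and $G$ and $H$ induce the same graph on $Q$. Moreover:
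\begin{enumerate}
\item $Q$ is not contained in a union of two independent sets;
\item $C(Q)$ is independent, and in any factorization of $u$ into edges, each factor has an endpoint in $C(Q)$; in particular $\tau(u)\le k$;
\item a vertex that is $H$-adjacent to a vertex of $C(Q)$ is adjacent to a vertex of $C(Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lemma \ref{l.gfH} excludes $|Q|=4$.

\smallskip
\noindent\textsc{Claim.} If $ab$ is an edge of $G$ dividing $u$ and $u_0=u/ab$ is perfect, then $a\in C(Q)$ or $b\in C(Q)$.

\smallskip
\noindent\textsc{Proof of Claim.} Suppose that $z,z'\in Q$ are adjacent to $a,b$, respectively. Put $H_0=H_{u_0}$, and let $M$ consist of $ab$ and a perfect matching $M_0$ of $G^{u_0}$. Set
\[
A=Q\cap N_{H_0}(a),\qquad B=Q\cap N_{H_0}(b),\qquad D=Q\setminus(A\cup B).
\]
Then $z'\in B$ and $z\in A$. Also $z\notin B$, since otherwise $uz^2=(u_0zb)(az)$ would be perfect and $z$ would have a loop.

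The set $D$ is $H$-independent. Indeed, a path between two of its vertices cannot use the edge $ab$ of $M$, by the definition of $A$ and $B$. It would therefore give an edge of $H_0$ inside $D$, contrary to Lemma \ref{l.gfH} for $H_0$.

Next let $v\in A\setminus B$ and $v'\in B$. Take $M_0$-augmenting paths from $v$ to $a$ and from $v'$ to $b$. If their interiors are disjoint, then joining them by $ab$ gives a path from $v$ to $v'$. Otherwise $v$ is $H_0$-adjacent to $v'$, by \eqref{e.splice} and because $v\notin B$. In both cases $vv'$ is an edge of $H$.

It follows that deleting $D$ disconnects the cycle $Q$. This is impossible, because $D$ is a clique of that cycle. The claim is proved.
\smallskip

Suppose that $z,z'\in Q$ are adjacent in $H$ but not in $G$. Take a path $z,a,\ldots,b,z'$. As $z$ and $z'$ have no loops, neither $zb$ nor $z'a$ is an edge of $G$. So $ab$ is an edge of $G$, by \eqref{e.gf}. Switching $M$ along the interior of the path shows that $u/ab$ is perfect. This contradicts the claim, so $G$ and $H$ agree on $Q$.

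An independent set now meets $Q$ in at most two vertices, which gives (1). Since $Q$ contains an edge of $G$, the set $C(Q)$ is independent, and the claim gives the rest of (2).

For (3), let $x\in C(Q)$ and let $uxy$ be perfect. By (2), the monomial $ux$ has a divisor of degree $k+1$ supported in $C(Q)$. If $y$ had no neighbor in $C(Q)$, then $\alpha(uxy)\ge k+2$. This is impossible for a perfect monomial of degree $2k+2$.
\end{proof}

A \emph{clique of $G$} always has at least two vertices, and we identify it with the product of its vertices. If $X$ is such a clique, then $\tau(X)=|X|-1$. In a \emph{product of cliques} the factors are cliques of $G$; they may overlap, and the empty product is allowed.

\begin{Lemma}\label{l.extend}
Let $Y$ be a product of cliques.
\begin{enumerate}
\item $\nu(Y)=\lfloor(\deg Y)/2\rfloor$.
\item If $\deg Y$ is odd and $\nu(Yc)>\nu(Y)$, then $Yv$ is perfect for some variable $v\mid c$.
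\item If $Y\mid f$ and $\deg Y\le2k\le2\nu(f)$, then $Y\mid u\mid f$ for some perfect $u$ of degree $2k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each clique is a product of edges and triangles, and by \eqref{e.gf} a product of two triangles is perfect. So $Y$ is perfect, or $Y=u_0xyz$ with $u_0$ perfect and $xyz$ a triangle. This proves (1).

For (2), take the matching formed by $xy$ and a perfect matching of $G^{u_0}$. It has an augmenting path in $G^{Yc}$, and it suffices to find one that ends at the uncovered copy $z$. Let $v,v_1,\ldots,v'$ be one that does not. If it uses the matching edge $xy$, follow it through that edge and then go to $z$. If not, we may assume by \eqref{e.gf} that $x$ is adjacent to $v$ or to $v_1$. Then take $z,y,x,v$ or $z,y,x,v_1,\ldots,v'$.

For (3), use (2) if necessary to extend $Y$ to a perfect divisor of $f$. Then augment until the degree is $2k$.
\end{proof}

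A vertex is \emph{simplicial} if its neighbors are pairwise adjacent. By Dirac's theorem \cite{Dirac}, a chordal graph is complete or has two nonadjacent simplicial vertices. Hence a chordal graph has a simplicial vertex outside any complete subgraph other than the whole graph.

\begin{Proposition}\label{p.complete}
Let $Y$ be a product of cliques with $\deg Y\le2s$, and let $Z\subseteq V$. If $\tau(Y)\ge s$, or if $Z$ is independent, then $[Y,Z]\cap I^s$ is $2s$-linear.
\end{Proposition}

\begin{proof}
Both conditions persist when $Y$ is replaced by a multiple and $Z$ by a subset. We use induction on $2s-\deg Y$, and then on $|Z|$. If $\deg Y=2s$, then $Y\in I^s$ and the set is a cone. So let $\deg Y<2s$. We may assume that $Z\ne\emptyset$, since otherwise the set is empty.

If $\deg Y$ is odd, branch on the vertices $v\in Z$ for which $Yv$ is perfect. Their parts are covered by induction, and the remainder misses $I^s$ by Lemma \ref{l.extend}(2).

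If $\deg Y=2k$, then $Y$ is perfect. Put $H=H_Y$. There is a vertex $z\in Z$ such that $Z\setminus N_H(z)$ is $H$-independent. Indeed, any vertex with a loop will do, by Lemma \ref{l.gfH}. If $Z$ has no such vertex, then $\Gamma[Z]$ is chordal, by Lemma \ref{l.hole}(1),(2) and $k<s$. In that case we take a simplicial vertex of $\Gamma[Z]$.

Branch on $z$, and then, within the part of $z$, on the vertices $z'\in Z\cap N_H(z)$. The apexes $Yzz'$ are perfect, so these parts are covered by induction. The cone $[Yz,Z\setminus N_H(z)]$ misses $I^s$ by \eqref{e.colon}. Finally, $[Y,Z\setminus\{z\}]$ is covered by induction on $|Z|$.
\end{proof}

\section{Saturated cliques}\label{sec.saturated}

A clique $X$ of $G$ is \emph{saturated in} $Z\subseteq V$ if no vertex of $Z$ is adjacent to all vertices of $X$. This section is devoted to the following result.

\begin{Proposition}\label{p.layer}
Let $X=x_1\cdots x_m$ be a clique that is saturated in $Z$, and let $Y$ be a product of cliques with $\deg Y\le2k$. Put
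\[
\Lc=\{f\in[Y,Z] : \nu(f)=k \text{ and } \nu(fX)=k+m\}.
\]
If $m\ge3$ or $\alpha(Y)<k$, then $\Lc$ is $(2k+m)$-linear. If $m=2$, then $\Lc$ is in any case $(2k+3)$-linear.
\end{Proposition}

We keep this notation throughout the section. Order $V$ so that the vertices with no neighbor in $X$ are the smallest. For $f\in\Lc$, let $u(f)$ be the lexicographically largest perfect monomial $u$ of degree $2k$ with $Y\mid u\mid f$. It exists by Lemma \ref{l.extend}(3). If $f\mid f'$, then $u(f')\ge u(f)$. So the fibers of $f\mapsto u(f)$, listed in decreasing order, form an ordered partition of $\Lc$.

It therefore suffices to treat the fiber over one value $u$, which we now fix. Put $H=H_u$, and let $Z_u$ be the set of $z\in Z$ for which there is no variable $v<z$ dividing $u/Y$ such that $uz/v$ is perfect. The next lemma is a form of the exchange property of maximum matchings; compare \cite[Section 4]{B} and \cite[Theorem 4.3]{HS}.

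\begin{Lemma}\label{l.fiber}
The fiber over $u$ is $\Lc\cap[u,Z_u]$.
\end{Lemma}

\begin{proof}
If $u(f)=u$, then every variable of $f/u$ lies in $Z_u$, by the maximality of $u$.

Conversely, let $f\in\Lc\cap[u,Z_u]$, and suppose that $u'=u(f)>u$. Let $z$ be the largest variable with different exponents in $u$ and $u'$. Then $\deg_z(u')>\deg_z(u)$, so $z\in Z_u$. Embed $G^u$ and $G^{u'}$ in $G^f$ using the first copies of each vertex, and let $M$ and $M'$ be perfect matchings of them. A copy of $z$ covered only by $M'$ starts a path component of the symmetric difference of $M$ and $M'$. As $M$ is maximum in $G^f$, this path ends at a copy $v$ covered only by $M$. Then $\deg_v(u)>\deg_v(u')\ge\deg_v(Y)$, so $v<z$ and $v\mid u/Y$. Switching along the path shows that $uz/v$ is perfect, a contradiction.
\end{proof}

\begin{Notation}
A \emph{pair} $(T,W)$ consists of a monomial $T$ in the variables of $Z_u$ that is divisible by no edge of $H$, and a set $W\subseteq Z_u$ that contains no $H$-neighbor of a variable of $T$. We put $\Lc(T,W)=\Lc\cap[uT,W]$, and call the pair \emph{good} if this set is $(2k+m)$-linear.

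When we branch, we always delete $N_H(z)$ from $W$ in the part of $z$. By \eqref{e.colon} this does not change the intersection with $\Lc$, and it yields a pair again. We go on writing $W$ for the current set.

Finally, $T$ is \emph{linked} if $uTX'$ is perfect for some divisor $X'$ of $X$ with $\deg X'=\deg T$.
\end{Notation}

\begin{Lemma}\label{l.linked}
\leavevmode
\begin{enumerate}
\item If $uc\in\Lc$, then each $x\in X$ is $H$-adjacent to a variable of $c$.
\item If $T$ is linked and $W$ is $H$-independent, then the pair $(T,W)$ is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $uTX'$ is perfect with $\deg T=\deg X'=d<m$. Let $x$ divide $X/X'$, and let $uTc\in\Lc$. Deleting one vertex lowers a matching number by at most one, so
\[
\nu(uTcX'x)\ge k+d+1\quad\text{and}\quad\nu(uTcX')\le k+d .
\]
Hence a perfect matching of $G^{uTX'}$ has an augmenting path from $x$ to a variable $z$ of $c$. Thus $uTzX'x$ is perfect. The case $T=1$ is (1).

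For (2) we use downward induction on $\deg T$. If $\deg T=m$, then $\Lc(T,W)$ is the whole cone $[uT,W]$, by \eqref{e.colon}. Otherwise branch on the $z\in W$ for which $Tz$ is linked. By the previous paragraph the remainder is empty.
\end{proof}

Suppose that no vertex of $W$ has a loop. If $z$ is simplicial in $\Gamma[W]$, then $W\setminus N_H(z)$ is $H$-independent. Branching on $z$ and applying Lemma \ref{l.linked}(2) gives the following rule.
\begin{equation}\label{e.simp}
\begin{gathered}
\text{If $z$ is simplicial in $\Gamma[W]$, $Tz$ is linked and $(T,W\setminus\{z\})$ is good,}\\
\text{then $(T,W)$ is good.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{l.last}
Let $(T,W)$ be a pair such that no vertex of $W$ has a loop, and let $x\in X$. Suppose that the variables of $T$, counted with multiplicity, are adjacent to distinct vertices of $X/x$. Then $(T,W)$ is good in each of the following cases:
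\begin{enumerate}
\item[(a)] $W\cap N(x)=\emptyset$;
\item[(b)] $W$ is a union of two independent sets, and $W\setminus N(x)$ is independent.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first draw two consequences from Lemma \ref{l.hole}.

No hole in $W\cup\{x\}$ contains $x$. In case (a), $x$ would have a neighbor in $W$. In case (b), the two vertices next to $x$ on the cycle would be adjacent vertices of $W\setminus N(x)$.

No hole $Q\subseteq W$ meets $N_H(x)$. In case (a) we have $x\in C(Q)$, and Lemma \ref{l.hole}(3) applies. In case (b), $W$ contains no hole.

We now use induction on $|W|$. Suppose first that $W\cap N_H(x)=\emptyset$. If $x$ is $H$-adjacent to a variable of $T$, then $W$ is $H$-independent by Lemma \ref{l.gfH}, and Lemma \ref{l.linked}(2) applies. Otherwise $\Lc(T,W)$ is empty by Lemma \ref{l.linked}(1).

Suppose next that $W\cap N_H(x)\neq\emptyset$. Let $A$ be a connected component of $\Gamma[W\cap N_H(x)]$, and let $B$ be the set of vertices of $W\setminus A$ that have a $\Gamma$-neighbor in $A$. Then $B\cap N_H(x)=\emptyset$. We check that $B$ is $H$-independent. If $x$ has a loop, this is Lemma \ref{l.gfH}. If not, then two $H$-adjacent vertices of $B$, a shortest path of $\Gamma$ joining them through $A$, and $x$ would form a hole containing $x$.

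A hole in $A\cup B$ would therefore meet $A$, so $\Gamma[A\cup B]$ is chordal. It has a simplicial vertex $z\in A$, which is also simplicial in $\Gamma[W]$. Since $uzx$ is perfect, $Tz$ is linked. Now apply \eqref{e.simp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.layer}]
By Lemma \ref{l.fiber} we start from the pair $(1,Z_u)$. Branch on the vertices $z$ that have a loop. By Lemma \ref{l.gfH}, such a $z$ is $H$-adjacent to $x_1$ or $x_2$, and $V\setminus N_H(z)$ is $H$-independent. So its part is good by Lemma \ref{l.linked}(2). We are left with a pair $(1,W)$ in which no vertex of $W$ has a loop.

Put $D_i=V\setminus N(x_i)$. As $X$ is saturated in $Z$, we have $W\subseteq D_1\cup\cdots\cup D_m$. For every pair $(T,W)$, property \eqref{e.gf} gives:
\begin{equation}\label{e.Di}
\text{if a variable of $T$ is adjacent to $x_i$, then $W\cap D_i$ is independent.}
\end{equation}
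Cases 1 and 2 below prove the assertion for $m\ge3$, and Case 1 gives the bound $2k+3$ for $m=2$. Case 3 proves the remaining assertion.

\medskip
\noindent\textbf{CASE 1:} $W\subseteq D_1\cup D_2$.

Branch on the vertices $w\in W\cap N(x_1)$. In the part of $w$, branch on the vertices $w'\in W\cap N(x_2)$. If $m\ge3$, list the neighbors of $x_3$ first both times. The remainders are good by Lemma \ref{l.last}(a), with $x=x_1$ and $x=x_2$, respectively. The other parts are pairs $(ww',W)$ in which $W\cap D_1$ and $W\cap D_2$ are independent, by \eqref{e.Di}.

Let $m=2$. Then $uww'X$ is perfect, and $\Gamma[W]$ is chordal by Lemma \ref{l.hole}(1). Branch on all of $W$, each time choosing a vertex that is simplicial among those that are left. By \eqref{e.colon}, each part is a whole cone, and its apex has degree at most $2k+3$.

Let $m\ge3$. We apply Lemma \ref{l.last} with $x=x_3$. If $w$ or $w'$ is adjacent to $x_3$, then (b) holds by \eqref{e.Di}. If $W\cap N(x_3)=\emptyset$, then (a) holds. In the remaining case take $v\in W\cap N(x_3)$. The order of branching forces $v\in D_1\cap D_2$, so $v$ has no neighbor in $W$. Applying \eqref{e.gf} to the edge $vx_3$ shows that $W\cap D_3$ is independent. So (b) holds.

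\medskip
\noindent\textbf{CASE 2:} $m\ge3$ and $W$ is arbitrary.

For $z\in W$, let $i(z)$ be the least $i$ with $z\in D_i$. Thus $z$ is adjacent to $x_1,\ldots,x_{i(z)-1}$. Branch on the vertices with $i(z)\ge3$, in order of decreasing $i(z)$. The remainder is covered by Case 1.

Consider the part $(w,W)$, and put $n=i(w)\ge3$. Every $z\in W$ has $i(z)\le n$. So $W\cap N(x_n)$ is the union of the sets
\[
W_i=\{z\in W\cap N(x_n) : i(z)=i\},\qquad 1\le i\le n-1,
\]
and each of these is independent by \eqref{e.Di}.

For $i=2,\ldots,n-1$ in turn, we branch so as to make $W_1\cup\cdots\cup W_i$ independent. Suppose that $A=W_1\cup\cdots\cup W_{i-1}$ is independent. By \eqref{e.gf}, the sets $N(z)\cap A$ with $z\in W_i$ form a chain. Branch on $W_i$, in decreasing order of these sets. In the part of $w_i\in W_i$, the neighbors of $w_i$ are deleted, so no edge is left between $W_i$ and $A$. In the remainder, $W_i$ is empty.

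At the end $W\cap N(x_n)$ is independent, and $T$ is the product of $w$ and of at most one vertex $w_i$ for each $2\le i\le n-1$.

Suppose that some $w_i$ occurs. Then $W\cap D_n$ is independent by \eqref{e.Di}. Match $w$ to $x_{n-1}$ and each $w_i$ to $x_{i-1}$. Lemma \ref{l.last}(b) applies with $x=x_n$.

Suppose instead that $T=w$. Branch on the vertices $w'\in W\cap N(x_n)$. The remainder is good by Lemma \ref{l.last}(a) with $x=x_n$. In the part of $w'$, the sets $W\cap N(x_n)$, $W\cap D_n$ and $W\cap D_2$ are independent. Match $w$ to $x_1$ and $w'$ to $x_n$. Lemma \ref{l.last}(b) applies with $x=x_2$.

\medskip
\noindent\textbf{CASE 3:} $m=2$ and $\alpha(Y)<k$.

Write $x=x_1$ and $y=x_2$. We show by induction on $|W|$ that $(1,W)$ is good. Put $L=W\cap N_H(x)$ and $L'=W\cap N_H(y)$. If $L'=\emptyset$, then $\Lc(1,W)$ is empty by Lemma \ref{l.linked}(1). Otherwise it suffices to find $w\in W$ such that $(w,W')$ is good, where $W'=W\setminus N_H(w)$, and to branch on $w$.

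\smallskip
\textit{Case 3.1:} There is a vertex $w\in L\cap L'$.

Suppose that $Q\subseteq W'$ is a hole. Then $w\in C(Q)$. By Lemma \ref{l.hole}(3), both $x$ and $y$ have neighbors in $C(Q)$. So $Q\cap D_1$ and $Q\cap D_2$ are independent by \eqref{e.gf}, contrary to Lemma \ref{l.hole}(1). Hence $\Gamma[W']$ is chordal.

Let $W_0$ be the set of $z\in W'$ for which $wz$ is not linked. We claim that $W_0$ is $H$-independent. Suppose that $\pi=(z,z_1,\ldots,z')$ is a path with $z,z'\in W_0$. Take paths $\pi_x$ and $\pi_y$ from $w$ to $x$ and to $y$. Since $w$ is $H$-adjacent to neither $z$ nor $z'$, their interiors are disjoint from that of $\pi$, by \eqref{e.splice}. Let $v$ precede $y$ on $\pi_y$. If $v$ were adjacent to $z$ or $z_1$, we would obtain a path from $w$ to $z$ or $z'$. So $y$ is adjacent to $z$ or $z_1$, by \eqref{e.gf}. This gives a path from $y$ to $z$ or $z'$ whose interior lies in that of $\pi$. Augmenting along it and along $\pi_x$ shows that $wz$ or $wz'$ is linked, a contradiction.

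We can therefore reduce $W'$ to $W_0$ by deleting simplicial vertices. The pair $(w,W_0)$ is good by Lemma \ref{l.linked}(2), so $(w,W')$ is good by \eqref{e.simp}.

\smallskip
\textit{Case 3.2:} $L\cap L'=\emptyset$.

For $v\in L'$ put $L_v=L\setminus N_H(v)$. Choose $w\in L'$ with $|L_w|$ minimal. If $z\in L_w$, then $wz$ is linked, because a path from $w$ to $y$ and a path from $z$ to $x$ have disjoint interiors by \eqref{e.splice}. For $z\in L_w$ put
\[
B_z=W'\setminus(L\cup N_H(z)).
\]
The sets $L_w$ and $B_z$ are $H$-independent, by Lemma \ref{l.gfH} for the edges $wy$ and $zx$.

Suppose that the sets $B_z$ form a chain. Delete the vertices $z\in L_w$ from $W'$ in increasing order of $B_z$. Each is simplicial when it is deleted. The set $\Lc(w,W'\setminus L)$ is empty by Lemma \ref{l.linked}(1). So $(w,W')$ is good by \eqref{e.simp}.

It remains to show that the $B_z$ do form a chain. If not, there are $z_1,z_2\in L_w$ and vertices $v_1\in B_{z_1}\setminus B_{z_2}$ and $v_2\in B_{z_2}\setminus B_{z_1}$. We apply Lemma \ref{l.gfH} several times.
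\begin{itemize}
\item Since $v_1z_2$ and $v_2z_1$ are edges of $H$, so is $v_1v_2$.
\item One of $v_1,v_2$ is $H$-adjacent to $x$ or $y$. Neither lies in $L$, so by symmetry we may assume that $v_1\in L'$.
\item We have $z_2\in L_w\setminus L_{v_1}$, so the choice of $w$ gives a vertex $z_0\in L_{v_1}\setminus L_w$. Since $z_0w$ and $v_1z_2$ are edges of $H$, so is $z_0z_2$.
\item The edge $v_1v_2$ shows that $x$ has no loop, and the edge $z_0z_2$ shows that $y$ has no loop.
\end{itemize}
It follows that the cyclic sequences
\[
(x,v_1,z_1,z_2,v_2)\qquad\text{and}\qquad(y,z_0,v_1,w,z_2)
\]
are holes. By Lemma \ref{l.hole}, the pairs $v_1z_2$, $xz_2$ and $yv_1$ are edges of $G$.

Write $u=(a_1b_1)\cdots(a_kb_k)$ as a product of edges. By \eqref{e.gf} we may assume that each $a_i$ is adjacent to $v_1$ or $z_2$. These two vertices lie on both holes. By Lemma \ref{l.hole}(2), $b_i$ has no neighbor on either hole. In particular $b_i$ has no neighbor in $X$, and $b_1\cdots b_k$ has independent support. Since $\alpha(Y)<k$, some $b_i$ divides $u/Y$.

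Let $v\in\{v_1,z_2\}$ be adjacent to $a_i$. Then $uv/b_i$ is perfect. Moreover $b_i<v$, because $v$ has a neighbor in $X$. This contradicts $v\in Z_u$.
\end{proof}

\section{Lowering the exponent by removing cliques}\label{sec.remove}

Fix $s\ge1$ and cliques $X_1,\ldots,X_t$ of sizes $m_1,\ldots,m_t$. Put
\[
Y=X_1\cdots X_t,\qquad s_h=s-\sum_{i\le h}(m_i-1)\quad(0\le h\le t),\qquad j=s_t .
\]
We call $j$ the \emph{residual exponent} of the list $X_1,\ldots,X_t$. Note that
\begin{equation}\label{e.count}
\deg Y=s-j+t,\qquad \tau(Y)\ge s-j,\qquad \sum_{i=1}^t(m_i-2)=s-j-t .
\end{equation}
In this section we assume that $j\ge1$, and we compare $[Y,Z]\cap I^s$ with $I^j$. For $0\le h\le t$, let $\Uc_h$ be the set of multiples $f$ of $X_1\cdots X_h$ such that
\[
f/(X_1\cdots X_i)\in I^{s_i}\qquad\text{for all } 0\le i\le h .
\]
These are monomial ideals, and $I^s=\Uc_0\supseteq\Uc_1\supseteq\cdots\supseteq\Uc_t$.

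\begin{Definition}
A monomial $R$ is \emph{attached} to $X_1,\ldots,X_h$ if $R=R_1\cdots R_h$, where $\deg R_i\le m_i-2$ and the variables of $R_i$, counted with multiplicity, are adjacent to distinct vertices of $X_i$. The \emph{capacity} of a vertex $z$ is
\[
\kappa(z)=\sum_{i=1}^t\min\{|N(z)\cap X_i|,\ m_i-2\}.
\]
\end{Definition}

In this situation each $X_iR_i$ is a product of cliques. A divisor of an attached monomial is attached.

\begin{Lemma}\label{l.restore}
Let $P$ be a product of cliques with $\tau(P)\ge s_h$, and let $R$ be attached to $X_1,\ldots,X_h$. If $\deg(X_1\cdots X_hPR)\le2s$, then $\Uc_h\cap[X_1\cdots X_hPR,W]$ is $2s$-linear for every $W\subseteq V$. The degree condition holds automatically when $\deg P=2s_h$.
\end{Lemma}

\begin{proof}
The last sentence follows from $\sum_{i\le h}(2m_i-2)+2s_h=2s$.

We use induction on $h$, and first reduce to the case $\deg P\ge2s_h$. If $\deg P<2s_h$, then Proposition \ref{p.complete} gives an ordered partition of $[P,V]\cap I^{s_h}$ into cones whose apexes $P'$ are perfect of degree $2s_h$. Intersect these cones with $[PR,W]$. By \eqref{e.meet}, we obtain an ordered partition of $[PR,W]\cap I^{s_h}$ into cones with apexes $P'R'$, where $R'\mid R$. It suffices to treat each of them, and $P',R'$ satisfy the hypotheses of the lemma.

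So let $\deg P\ge2s_h$. Then $P\in I^{s_h}$ by Lemma \ref{l.extend}(1). If $h=0$, then $R=1$ and the set is the cone $[P,W]$. If $h>0$, then $\Uc_h$ and $\Uc_{h-1}$ have the same intersection with our cone. Apply the induction hypothesis to $PX_hR_h$ and $R_1\cdots R_{h-1}$, noting that $\tau(PX_hR_h)\ge s_h+m_h-1=s_{h-1}$.
\end{proof}

\begin{Corollary}\label{c.restore}
If $f\in I^{s_h}$ and $\deg f\le2s_h+e$, then $\Uc_h\cap[X_1\cdots X_hf,W]$ is $(2s+e)$-linear for every $W\subseteq V$.
\end{Corollary}

\begin{proof}
Let $P$ be a perfect divisor of $f$ of degree $2s_h$. The set $\Uc_h\cap[X_1\cdots X_hP,V]$ is $2s$-linear by Lemma \ref{l.restore}. Intersecting its cones with $[X_1\cdots X_hf,W]$ multiplies each apex by a divisor of $f/P$, by \eqref{e.meet}.
\end{proof}

\begin{Proposition}\label{p.reduce}
Suppose that $X_1,\ldots,X_t$ are saturated in $Z$ and that $j\ge1$.
\begin{enumerate}
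\item Suppose that $I^j$ is $(2j+e)$-linear for some $e\ge0$, and that $e\ge1$ or $s-t\ge2$. Then $[Y,Z]\cap I^s$ is $(2s+e)$-linear.
\item Suppose that $I^q$ has linear quotients for some $q>j$, that $s-t\ge2$, and that $\deg Y+2q\le2s$. If some vertex $z$ has no neighbor in $Z$ and $\kappa(z)\ge q-j$, then $[Y,Z]\cap I^s$ is $2s$-linear.
\end{enumerate}
\end{Proposition}

\begin{proof}
Number the cliques so that $m_1\le\cdots\le m_t$. The intersections of $[Y,Z]$ with
\[
\Uc_t,\quad \Uc_{t-1}\setminus\Uc_t,\quad\ldots,\quad\Uc_0\setminus\Uc_1
\]
form an ordered partition of $[Y,Z]\cap I^s$.

We first treat the differences. Fix $1\le i\le t$, and put $k=s_i-1$ and $Y_i=X_{i+1}\cdots X_t$. Then $k+m_i=s_{i-1}$ and $\deg Y_i\le2(s_i-j)\le2k$. If $m_i=2$, then $m_1=\cdots=m_i=2$, so
\[
k-\alpha(Y_i)\ge(s-i-1)-(t-i)=s-t-1 .
\]
Let $\Lc$ be the set in Proposition \ref{p.layer} for $X_i$, $Y_i$, $Z$ and $k$. Since $\nu(fX_i)\le\nu(f)+m_i$ for all $f$, we have
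\[
[Y,Z]\cap(\Uc_{i-1}\setminus\Uc_i)=\Uc_{i-1}\cap(X_1\cdots X_i\cdot\Lc).
\]
Proposition \ref{p.layer} gives an ordered partition of $\Lc$ into cones $[f,W]$. Here $X_if\in I^{s_{i-1}}$, and the degree of $X_if$ is at most $2s_{i-1}+1$, and at most $2s_{i-1}$ when $s-t\ge2$. By Corollary \ref{c.restore} with $h=i-1$, the displayed set is $(2s+1)$-linear, and it is $2s$-linear when $s-t\ge2$.

It remains to treat
\[
[Y,Z]\cap\Uc_t=\Uc_t\cap\big(Y\cdot([1,Z]\cap I^j)\big).
\]
In (1), the set $[1,Z]\cap I^j$ is $(2j+e)$-linear by \eqref{e.meet}, and Corollary \ref{c.restore} with $h=t$ completes the proof.

In (2), choose neighbors $g_1,\ldots,g_{q-j}$ of $z$ by taking a set of at most $m_i-2$ vertices from each $X_i$. Put $\gamma=(zg_1)\cdots(zg_{q-j})$. For $c\in[1,Z]$ we have
\[
\nu(\gamma c)=\nu(c)+q-j .
\]
Indeed, the inequality $\ge$ is clear. For the reverse, deleting the $q-j$ copies $g_1,\ldots,g_{q-j}$ from $G^{\gamma c}$ leaves $G^c$ together with isolated copies of $z$.

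Thus $[1,Z]\cap I^j$ is the preimage of $I^q$ under the map $c\mapsto\gamma c$ on $[1,Z]$. Pull back the ordered partition of $I^q$ given by Lemma \ref{l.lq}(1). By \eqref{e.meet}, the nonempty parts are cones $[c,W]\subseteq[1,Z]$ with $c=u/\gcd(u,\gamma)$ for some generator $u$ of $I^q$.

Take a perfect matching of $G^u$, and mark a set of copies whose product is $\gcd(u,\gamma)$. The unmarked copies have product $c$, so they are copies of vertices of $Z$. None of them is adjacent to $z$. Hence every matching edge that contains a marked copy contains a marked $g_i$. There are at most $q-j$ such edges. Let $P$ be the product of the other matching edges. Then $\tau(P)\ge j$ and $c=PR$, where the variables of $R$ are matched to distinct terms of the list $g_1,\ldots,g_{q-j}$. So $R$ is attached to $X_1,\ldots,X_t$. Since $\deg(Yc)\le\deg Y+2q\le2s$, Lemma \ref{l.restore} shows that $\Uc_t\cap[Yc,W]$ is $2s$-linear.
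\end{proof}

\section{Progress on Conjecture \ref{conj}}\label{sec.main}

We can now prove the inductive step behind Theorem \ref{thmA}. Recall that $G$ is automatically gapfree once some power of $I$ has linear quotients.

\begin{Theorem}\label{t.step}
Let $q\ge2$ and $s\ge4q-2$. If $I^j$ has linear quotients for all $q\le j\le s-q$, then $I^s$ has linear quotients.
\end{Theorem}

\begin{proof}
We use the notation of Section \ref{sec.remove} and prove the following.

\smallskip
\noindent\textsc{Claim.} Let $X_1,\ldots,X_t$ be cliques with product $Y$ and residual exponent $j$, where
\[
0\le j\le s-q\qquad\text{and}\qquad t\le\max\{q,\ 2q-1-j\}.
\]
Then $[Y,Z]\cap I^s$ is $2s$-linear for every $Z\subseteq V$.
\smallskip

This suffices. By Lemma \ref{l.lq}(1), $I^q$ has an ordered partition into cones whose apexes are products of $q$ edges. The claim applies to each of them, with $t=q$ and $j=s-q$. As $I^s\subseteq I^q$, the ideal $I^s$ is $2s$-linear, and it has linear quotients by Lemma \ref{l.lq}(2).

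\smallskip
\noindent\textsc{Proof of Claim.} We use induction on $j$. If $j=0$, then $\tau(Y)\ge s$ and $\deg Y=s+t\le2s$ by \eqref{e.count}, so Proposition \ref{p.complete} applies.

Let $j\ge1$. Then $t\le2q-2$, so $s-t\ge2q$ and $\deg Y\le2s$. Branch on the vertices of $Z$ that are adjacent to all vertices of some $X_i$. In the part of such a vertex we add it to that clique. This lowers $j$ by one and keeps $t$, so induction applies. We may therefore assume that every $X_i$ is saturated in $Z$.

\medskip
\noindent\textbf{CASE 1:} $j\ge q$. Then $I^j$ has linear quotients, and Proposition \ref{p.reduce}(1) applies with $e=0$.

\medskip
\noindent\textbf{CASE 2:} $1\le j<q$. Then $t\le2q-1-j$, and by \eqref{e.count},
\[
\sum_{i=1}^t(m_i-2)=s-j-t\ge2q-1\ge2(q-j)+1 .
\]
Let $zz'$ be an edge. By \eqref{e.gf}, the set $N(z)\cup N(z')$ omits at most one vertex of each $X_i$. Hence
\[
\kappa(z)+\kappa(z')\ge\sum_{i=1}^t(m_i-2)\ge2(q-j)+1 .
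\]
So the vertices of capacity at most $q-j$ form an independent set. Branch on the vertices $z\in Z$ with $\kappa(z)>q-j$. The remainder is covered by Proposition \ref{p.complete}.

Consider the part of $z$. Since $\kappa(z)>0$, there is an index $i$ with $m_i\ge3$ and a vertex $g\in X_i\cap N(z)$. Then
\begin{equation}\label{e.newlist}
Yz=X_1\cdots(X_i/g)\cdots X_t\cdot(gz)
\end{equation}
is a product of $t+1$ cliques with residual exponent $j$. With respect to this list, $z$ has capacity $\kappa(z)-1\ge q-j$.

Within this part, branch on the vertices $v$ that are adjacent to $z$ or to all vertices of $X_i/g$. In the first case write $Yzv=X_1\cdots X_t\cdot(zv)$. In the second case add $v$ to the clique $X_i/g$ in \eqref{e.newlist}. Either way we obtain $t+1\le2q-1-(j-1)$ cliques with residual exponent $j-1$, and induction applies.

In the remainder $[Yz,Z']$, the vertex $z$ has no neighbor in $Z'$, and all the cliques in \eqref{e.newlist} are saturated in $Z'$. Furthermore $s-(t+1)\ge2$, and
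\[
\deg(Yz)+2q=s-j+t+1+2q\le s+4q-2j\le2s .
\]
So Proposition \ref{p.reduce}(2) applies. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $q=1$ this is the known result recalled in the introduction. For $q\ge2$, use induction on $s$. The powers with $q\le s\le4q-3$ have linear quotients by hypothesis, and Theorem \ref{t.step} handles each $s\ge4q-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The case $q=1$ is again known. Let $q\ge2$ and $e=2q-2$. Since $\mm^eI^s=I^s\cap\mm^{2s+e}$, it suffices by Lemma \ref{l.lq}(2) to show that $I^s$ is $(2s+e)$-linear. We use induction on $s$. Fix an ordered partition of $I^q$ into cones with apexes of degree $2q$.

For $s=1$, note that $f\in I$ if and only if $f^q\in I^q$. The preimage of a cone $[u,Z]$ under $f\mapsto f^q$ is empty, or it is a cone whose apex has exponents $\lceil\deg_v(u)/q\rceil$. So $I$ is $2q$-linear, and $2q=2+e$.

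Let $s\ge2$. We first observe that $[Y,Z]\cap I^s$ is $(2s+e)$-linear whenever $Y$ is a product of $t\ge1$ cliques with residual exponent $j\ge0$. For $j=0$ this is Proposition \ref{p.complete}, since then $t\le s$. For $j\ge1$, induction on $j$ and the branching used in the proof of Theorem \ref{t.step} reduce us to saturated cliques. Then Proposition \ref{p.reduce}(1) applies, because $j<s$ and $e\ge1$.

If $s\ge q$, apply this observation to the cones of $I^q$.

If $2\le s<q$, branch in $[1,V]$ on the vertices $z$ that are not isolated in $G$. The remainder misses $I^s$. In the part of $z$, branch on the neighbors of $z$. Their parts have an edge as apex, so the observation covers them. We are left with a cone $[z,Z]$ such that $z$ has no neighbor in $Z$. Let $g$ be any neighbor of $z$. As in the proof of Proposition \ref{p.reduce}(2), for $c\in[1,Z]$ we have
\[
zc\in I^s\iff c\in I^s\iff(zg)^{q-s}c\in I^q .
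\]
Pulling back the partition of $I^q$ shows that $[z,Z]\cap I^s$ is $(2q+1)$-linear. Finally, $2q+1\le2s+e$.
\end{proof}

\begin{Remark}
Our method does not give the step from $I^q$ to $I^{q+1}$. Suppose that a cone $[u,Z]$ of $I^q$ has $u=(a_1b_1)\cdots(a_qb_q)$, where the $b_i$ have no neighbor in a set $Q\subseteq Z$ that induces a cycle of length at least five in the complement of $G$. By Lemma \ref{l.hole}, or by counting degrees, $(I^{q+1}:u)\cap K[Q]$ is then the edge ideal of the subgraph induced on $Q$, and it does not have linear quotients. In this situation the given partition of $I^q$ cannot be refined to one that proves linear quotients for $I^{q+1}$.
\end{Remark}

\begin{Remark}
For $q=2$ one might hope to shorten the range in Theorem \ref{thmA} by using \cite[Propositions 6.5 and 6.6]{EFHHKM}, which concern the passage from $I^2$ to $I^3$ and from $I^3$ to $I^4$ in compatible orders. We have not done so, because the first passage needs some relation between the order on $I^2$ and the order on the edges. For the path with edges $ab,bc,cd$, the edge order $ab\succ cd\succ bc$ is admissible, and
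\[
(cd)^2,\ (bc)(cd),\ (bc)^2,\ (ab)(cd),\ (ab)(bc),\ (ab)^2
\]
is a linear quotients order. In the resulting compatible order on $I^3$, the colon ideal at $(cd)^3$ is $(ab)$.
\end{Remark}

\end{document}
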